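\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{Thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{rmk}[Lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bb}{\mathbb}
\newcommand{\ms}{\mathscr}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\vskip 6pt\underline{Step #1}.}

\begin{document}

\title{Balmer's Formula Determines Coulomb's Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\frac12\Delta-\frac1r+W$ on $\bb R^3$, where the real function $W$ is the sum of a symbol of order less than $-2$ and a rapidly decreasing, locally square integrable function. It is shown that $W=0$ if all negative eigenvalues of $H$ near zero have the form $-1/(2n^2)$. No assumption is made on multiplicities, and $W$ need not be spherically symmetric, small, analytic or exponentially decaying. In particular, a compactly supported charge distribution of total charge one whose energy levels obey Balmer's formula is a point charge. The proof interpolates the eigenfunctions of the Lenz vector in the principal quantum number, and uses a linear relation between the resulting Coulomb waves at the quantum numbers $\frac12$ and $1$.
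\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the quantum Kepler problem can be recognized from the numerical values of its energy levels.

The {\bf Kepler problem} has the hamiltonian
$$H_0=-\frac12\Delta-\frac1r,\qquad r=|x|,\quad x\in\bb R^3.$$
Its negative eigenvalues form the {\bf Balmer series}
$$E_n=-\frac1{2n^2},\qquad n=1,2,\ldots$$
This formula is explained by a hidden symmetry: the bound states carry the minimal representation of $\mathrm{SO}_0(2,4)$ \cite{BK}. G. Meng \cite{Meng} traced the symmetry to the Jordan algebra structure of Minkowski space. He attached a J-Kepler problem to each simple euclidean Jordan algebra, and derived its spectrum from a hidden action of the conformal algebra. In all of this work the symmetry is given and the spectrum is deduced. One would like to know whether the implication can be reversed. {\it Can another potential have the Balmer spectrum by accident, with no symmetry behind it?}

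We answer this for the original Kepler problem. Call a real function $W$ {\it admissible} if it is a symbol of order less than $-2$ plus a rapidly decreasing, locally square integrable function (Definition \ref{adm}). Our main result, Theorem \ref{main}, says the following.

\begin{quote}\it If $W$ is admissible and all negative eigenvalues of $H_0+W$ close to zero belong to the Balmer series, then $W=0$.\end{quote}

The hypothesis concerns only the {\it set} of eigenvalues. The multiplicities $n^2$, the rotational symmetry and the Lenz vector all come out as consequences. The order $-2$ cannot be allowed, since moving the nucleus produces a perturbation of that order.

\vskip 10pt
Questions of this kind go back to V. Ambarzumian \cite{Amb}, whose theorem was extended to compact manifolds by Davies \cite{Dav}. His argument uses the high energy asymptotics of the eigenvalues, and bound states that accumulate at zero offer no such regime. In one variable the answer is in fact negative. Both the oscillator and the radial Coulomb equation with a fixed angular momentum have nontrivial isospectral deformations \cite{AM,MT,Fer}.

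In several variables, Datchev, Hezari and Ventura \cite{DHV} proved that monotone radial wells are determined by their spectra, if these are known for a sequence of Planck constants tending to zero. Semiclassical cluster invariants were studied in \cite{UV} for hydrogen and in \cite{GUW} for the oscillator. Radial potentials on a ball are determined by their spectra for suitable infinite sets of angular momenta \cite{GGHN}. Hanin and Zelditch \cite{HZ} ask whether the oscillator is characterized by its degeneracies. In our theorem the Planck constant is fixed, and the competing potentials have no symmetry.

\vskip 10pt
The main difficulty comes from perturbations that decay faster than any power but not exponentially. Asymptotic invariants do not see them, and scattering at one energy may miss them too: Grinevich and Novikov \cite{GN} constructed transparent Schwartz potentials in the plane. They also proved that a potential vanishes if its forward scattering amplitude vanishes on an interval of energies. This is the closest precedent for our method. With a Coulomb term, however, the logarithmic phase destroys the positivity of the forward amplitude, and another source of positivity is needed.

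The proof uses the hidden symmetry through the eigenfunctions of the Lenz vector. These extend holomorphically in the principal quantum number $z$, and they define a forward amplitude that vanishes at all large integers $z$. The Balmer hypothesis removes its poles, so it vanishes identically. This gives two facts. As $z\to0$, all moments of $W$ vanish. At $z=\frac12$ and $z=1$, certain linear functionals of $W$ are equal, up to controlled errors, to positive quadratic expressions in $W$. A {\it positive} combination of these functionals turns out to be a moment, up to a small remainder. This forces $W$ to decay exponentially, and the vanishing of the moments then gives $W=0$.

Several ingredients are classical: averaging over closed orbits \cite{Wei}, Agmon's weighted estimates \cite{Ag}, interpolation in a complex quantum number \cite{Reg}, and Hostler's formula for the Coulomb Green function \cite{Hos}. The use of positivity to enlarge a domain of analyticity is in the spirit of Martin \cite{Mar}. We do not treat tails of order between $-2$ and $-1$, or the J-Kepler problems of the other Jordan algebras.

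\vskip 10pt
Section \ref{S:waves} reviews the Coulomb waves, and section \ref{S:tails} removes tails of power type. In section \ref{S:amp} we define the forward amplitude and prove that it vanishes. In section \ref{S:trans} we deduce that $W$ is transparent. Section \ref{S:rel} contains the linear relation, and section \ref{S:pos} the positivity argument. The theorem is proved in section \ref{S:main}. An estimate for Kummer's function is left to the appendix.

\section{Coulomb Waves}\label{S:waves}

We write $\la r\ra=(1+r^2)^{1/2}$. The notation $O(r^{-\infty})$ means $O(r^{-M})$ as $r\to\infty$ for every $M$.

\begin{Def}\label{adm}
A function in $L^2_{\rm loc}(\bb R^3)$ is {\bf rapidly decreasing} if it is $O(r^{-\infty})$. A smooth function $W_1$ is a {\bf symbol of order $-k$} if $|\partial^\beta W_1|\le C_\beta\la r\ra^{-k-|\beta|}$ for all $\beta$. A real function $W$ is {\bf admissible} if $W=W_1+W_2$, where $W_1$ is a symbol of order $-k$ for some $k>2$ and $W_2$ is rapidly decreasing.
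\end{Def}

For admissible $W$ we put $V=W-1/r$ and $H=-\frac12\Delta+V$. This operator is self-adjoint on $H^2(\bb R^3)$ and bounded below, with essential spectrum $[0,\infty)$. We use local elliptic estimates and the maximum principle \cite{GT} freely.

Choose a unit vector $\omega$, called the {\bf axis}, and orthonormal coordinates with $x_3=\omega\cdot x$. In the language of \cite{Meng}, this is the choice of a Jordan frame of Minkowski space. The diagonal components of the point $(r,x)$ of the Kepler cone are then the parabolic coordinates
$$\xi=r-x_3,\qquad \eta=r+x_3.$$
On functions of $\xi$ and $\eta$ we have
\begin{equation}\label{parab}
\tfrac r2\Delta=\partial_\xi\,\xi\,\partial_\xi+\partial_\eta\,\eta\,\partial_\eta,\qquad r\partial_3=\eta\partial_\eta-\xi\partial_\xi .
\end{equation}
All our estimates are uniform in $\omega$. For a complex number $z$ with positive real part we always write
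$$\tau=\re z,\qquad \kappa=1/z,\qquad \alpha=\re\kappa=\tau/|z|^2,\qquad E=-\kappa^2/2 .$$

Let $F$ be Kummer's function. Here are the facts we need about it \cite[Chapters 13 and 18]{DLMF}; $j$ and $m$ are nonnegative integers.
\begin{itemize}
\item $F(c,m+1,-t)=e^{-t}F(m+1-c,m+1,t)$.
\item $F(-j,1,t)$ is the Laguerre polynomial $L_j(t)$, whose zeros lie in $(0,4j+3)$.
\item The Laplace transform of $t^mF(c,m+1,-\kappa t)/m!$ is $s^{c-m-1}(s+\kappa)^{-c}$.
\end{itemize}
The last fact and the binomial theorem give
\begin{equation}\label{contig}
F(z-j,m+1,-t)=\sum_{k=0}^j\binom jk\frac{m!\,t^k}{(m+k)!}\,F(z,m+k+1,-t).
\end{equation}

\begin{Lem}\label{kummer}
Let $t\ge0$, and let $m\ge0$ and $j$ be integers.

i) $|F(z,m+1,-\kappa t)|\le1$, and $F(z,m+1,-\kappa t)\to1$ as $z\to0$ through positive values.

ii) For each $\delta>0$ there is a constant $C=C(\delta,j,m)$ such that, for $\tau\ge\delta$,
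$$|F(z-j,m+1,-\kappa t)|\le Ce^{C\tau}\la t\ra^C\,(1+t/|z|^2)^{-\tau}.$$
\end{Lem}
The proof is in the appendix. Separation of variables gives the following solutions of $(H_0-E)u=0$, which we call {\bf Coulomb waves}:
\begin{align*}
a&=e^{-\kappa x_3}F(z,1,-\kappa\xi),\\
b_{j,m}&=(x_1+ix_2)^m\,e^{\kappa x_3}F(-j,m+1,\kappa\xi)\,F(z-j,m+1,-\kappa\eta),\qquad j,m\ge0.
\end{align*}
For $z=n\ge j+m+1$, the wave $b_{j,m}$ is $e^{-r/n}$ times a polynomial in $x$ and $r$. It is the usual joint eigenfunction of $H_0$ and of the third components of the angular momentum and the Lenz vector. The wave $a$ is a bound state for every $z=n\ge1$.

Let $\ms B$ consist of the $b_{j,m}$ and of all functions obtained from $b_{0,0}$ by repeatedly applying the rotation fields $x_i\partial_k-x_k\partial_i$. Each $b\in\ms B$ is holomorphic in $z$, solves $(H_0-E)b=0$, and lies in $\ker(H_0-E_n)$ when $z=n$ is a large integer. The rotation fields kill $r$, and the $k$-th derivative of $F(z,1,-\kappa t)$ is $(-\kappa)^k\frac{(z)_k}{k!}F(z+k,k+1,-\kappa t)$. Hence Lemma \ref{kummer} gives
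\begin{equation}\label{bbound}
|b|\le Ce^{C\tau}\la r\ra^Ce^{\alpha x_3}(1+\eta/|z|^2)^{-\tau}\qquad(b\in\ms B,\ \tau\ge\delta).
\end{equation}
Since $a(x)=b_{0,0}(-x)$, the reflected bound holds for $a$.

\section{Tails of Power Type}\label{S:tails}

\begin{Prop}\label{tails}
Let $W$ be admissible, and suppose that all negative eigenvalues of $H$ close to zero belong to the Balmer series. Then $W$ is rapidly decreasing.
\end{Prop}
\begin{proof}
It suffices to show that if $W_1$ is a symbol of order $-k$ with $k>2$, then it is a symbol of order $-k-\frac16$.

\step{one} For large $n$, the distance from $E_n$ to $\spec H\setminus\{E_n\}$ is at least $cn^{-3}$. Let $\psi,\psi'\in\ker(H_0-E_n)$, and let $S$ be the reduced resolvent of $H$ at $E_n$. Since $W\psi=(H-E_n)\psi$, and likewise for $\psi'$, we have $\la\psi',W\psi\ra=\la SW\psi',W\psi\ra$. Therefore
\begin{equation}\label{temple}
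|\la\psi',W\psi\ra|\le Cn^3\|W\psi'\|\,\|W\psi\|.
\end{equation}

\step{two} We use the two eigenfunctions
$$\psi=c_n(x_1+ix_2)^{n-1}e^{-r/n},\qquad \psi'=\frac{r-n(n-1)}{x_1+ix_2}\,\psi,$$
with $\|\psi\|=1$. Write $\bb E$ for the mean with respect to $|\psi|^2dx$. This measure has radial density proportional to $r^{2n}e^{-2r/n}$, and angular density proportional to $(1-x_3^2/r^2)^{n-1}$. So $r/n^2-1$ and $x_3/r$ are of size $n^{-1/2}$, with exponentially small tails. Consequently
$$\|W\psi\|=O(n^{-2k}),\qquad \|W\psi'\|=O(n^{-2k-1/2}),$$
and $W_2$ contributes only $O(n^{-\infty})$ to Eq. (\ref{temple}). An integration by parts in $r$ gives
$$\la\psi',W_1\psi\ra=\frac n2\,\bb E\Big[\frac{DW_1}{x_1-ix_2}\Big],\qquad D=r\partial_r+2 .$$
Applying Eq. (\ref{temple}) to the pairs $(\psi,\psi)$ and $(\psi',\psi)$, we get
$$\bb E[W_1]=O(n^{3-4k}),\qquad \bb E\Big[\frac{n^2DW_1}{x_1-ix_2}\Big]=O(n^{7/2-4k}).$$
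Both bounds are $O(n^{-2k-1/2})$. Given a large $R$, take $n$ with $|R-n^2|\le 2n+1$. Replacing $\bb E$ by the mean over the equator of radius $R$ costs another $O(n^{-2k-1/2})$. As the axis is arbitrary, we find that, uniformly over all great circles,
\begin{equation}\label{funk}
\oint R^kW_1(R\theta)\,d\theta=O(R^{-1/4}),\qquad \oint R^k(DW_1)(R\theta)\,\theta\,d\theta=O(R^{-1/4}).
\end{equation}

\step{three} The integrands in Eq. (\ref{funk}) are bounded in $C^\infty(S^2)$. By interpolation, their Funk transforms are $O(R^{-1/5})$ in every $C^l$ norm. The Funk transform multiplies spherical harmonics of even degree $l$ by a number of size $(1+l)^{-1/2}$, so it is invertible on even functions with a finite loss of derivatives. Hence the even part of $W_1$ and the odd part of $DW_1$ are $O(r^{-k-1/5})$. Since $rDW_1=\partial_r(r^2W_1)$ and $k>2$, integration from infinity shows that the odd part of $W_1$ is $O(r^{-k-1/5})$ as well. Interpolation on dyadic shells now shows that $W_1$ is a symbol of order $-k-\frac16$.
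\end{proof}

\section{The Forward Amplitude}\label{S:amp}

Let $\Lambda$ be the set of non-integers $\lambda>0$ for which $-1/(2\lambda^2)$ is an eigenvalue of $H$. From here to the end of section \ref{S:pos} we assume that
\begin{equation}\label{hyp}
\fbox{$W$ is real and rapidly decreasing, and $\sum_{\lambda\in\Lambda}1/\lambda<\infty$.}
\end{equation}

\subsection{A weighted resolvent estimate}
Coulomb waves grow at exactly the rate at which the Green function decays. We therefore need a weight that includes the logarithmic Coulomb correction.

Fix $\delta>0$ and let $\tau\ge\delta$. Put $p=\tau+1$ and $R=K|z|^2$, where $K=K(\delta,W)$ is large. Then $\alpha R=K\tau\ge4p$, and $\tau r|W|\le\frac12$ for $r\ge R$. Let $\ell(t)=p\,(\log(t/R)+1-R/t)$ for $t\ge R$, and $\ell(t)=0$ for $t\le R$. Define
$$\phi_+=\max\{\alpha x_3-\alpha R-\ell(\eta),\,0\},\qquad \phi(x)=\phi_+(x)-\phi_+(-x).$$
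The function $\phi$ vanishes for $|x_3|\le R$. Where $\phi_+>0$, we have $\eta>R$ and $|\nabla\phi|^2=\alpha^2-\frac{2\eta}r(\alpha\ell'-\ell'^2)$. Here $\ell'=\frac p\eta(1+\frac R\eta)$, so $\eta(\alpha\ell'-\ell'^2)\ge\alpha p$. It follows that
\begin{equation}\label{eik}
\alpha^2-|\nabla\phi|^2\ge2\alpha p/r\qquad\text{a.e. for }r\ge R.
\end{equation}
We have $\phi\ge\alpha x_3$ for $x_3\le0$, and $\phi\ge\alpha x_3-K\tau-p-p\log(1+\eta/R)$ for $x_3\ge0$. So Eq. (\ref{bbound}) gives
\begin{equation}\label{abphi}
e^{\phi}|a|+e^{-\phi}|b|\le Ce^{C\tau}\la r\ra^C\qquad(b\in\ms B).
\end{equation}
For $z$ in a compact set, $|\phi-\alpha x_3|\le C\log(2+r)$.

\begin{Lem}\label{agmon}
i) If $\tau\ge\delta$, $d=\dist(E,\spec H)>0$, and $g\in L^2$ has compact support, then
$$\|\la r\ra^{-1/2}e^\phi(H-E)^{-1}g\|\le C(1+|z|)^C(1+1/d)\,\|\la r\ra^{1/2}e^\phi g\|.$$

ii) An eigenfunction of $H$ with eigenvalue $-\kappa^2/2<0$ is $O(\la r\ra^Ce^{-\kappa r})$.
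\end{Lem}
\begin{proof}
Let $v\in H^2$ and $(H-E)v=g$. Let $\psi$ be real, Lipschitz and bounded above, and put $u=e^\psi v$. Integration by parts gives
\begin{equation}\label{energy}
\int|\nabla u|^2+(\kappa^2-|\nabla\psi|^2+2V)|u|^2+2i\im(\bar u\,\nabla\psi\cdot\nabla u)=2\int e^\psi g\,\bar u .
\end{equation}
Multiply by $\bar\kappa$, take the real part, and use
$$2|\im\kappa|\,|\nabla\psi||u||\nabla u|\le\alpha|\nabla u|^2+\alpha^{-1}(\im\kappa)^2|\nabla\psi|^2|u|^2 .$$
The result is
$$\int\Big(\frac{|\kappa|^2}\alpha(\alpha^2-|\nabla\psi|^2)+2\alpha V\Big)|u|^2\le2|\kappa|\int e^\psi|g||u|.$$
Take $\psi=\min(\pm\phi,L)$ with $L>0$. For $r\ge R$, Eq. (\ref{eik}) shows that the bracket is at least $\frac{2|\kappa|^2}r(1+\tau rW)\ge|\kappa|^2/r$. For $r\le R$ we have $u=v$, and local regularity bounds $\int_{r\le R}|V||v|^2$ by a constant times $\int_{r\le R}(|v|^2+|g|^2)$. Letting $L\to\infty$, we obtain
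\begin{equation}\label{apriori}
\|\la r\ra^{-1/2}e^{\pm\phi}v\|\le C(1+|z|)^C\big(\|\la r\ra^{1/2}e^{\pm\phi}g\|+\|v\|_{L^2(r\le R)}\big).
\end{equation}
Taking $g=0$ and letting the axis vary gives ii).

For $g'$ supported in $r\le R$, Eq. (\ref{apriori}) with the lower sign gives
$$\|\la r\ra^{-1/2}e^{-\phi}(H-E)^{-1}g'\|\le C(1+|z|)^C(1+1/d)\|g'\|.$$
Since $\int g'(H-E)^{-1}g=\int g\,(H-E)^{-1}g'$, duality bounds the last term of Eq. (\ref{apriori}) by the right hand side of i). This proves i).
\end{proof}

\subsection{Vanishing of the amplitude}
Put $v_L=-(H-E)^{-1}(1_{r\le L}Wa)$. By Lemma \ref{agmon} and Eq. (\ref{abphi}), $v_L$ converges as $L\to\infty$, in the weighted norm and locally uniformly in $z$ away from the poles. The limit $v$ is called the {\bf scattered wave}. It is meromorphic for $\tau>0$, has at most simple poles at the points where $E\in\spec H$, and solves $(H-E)(a+v)=0$. Its residues are eigenfunctions of $H$, since this holds for each $v_L$ and the eigenspaces are finite dimensional.

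For $b\in\ms B$ we define the {\bf forward amplitude}
$$f_b(z)=\int_{\bb R^3}W\,b\,(a+v)\,dx .$$
It is meromorphic, and for $\tau\ge\delta$ it satisfies
\begin{equation}\label{fbound}
|f_b(z)|\le C(1+|z|)^Ce^{C\tau}(1+1/d).
\end{equation}
The integrand is bounded in $L^1$ on any circle that avoids the poles, so Laurent coefficients can be taken under the integral sign.

\begin{Prop}\label{vanish}
i) At each integer $n\ge1$, the wave $v$ is regular and $a+v\in\ker(H-E_n)$.

ii) $f_b\equiv0$ for every $b\in\ms B$.

iii) $\int WP\,dx=0$ for every polynomial $P$.
\end{Prop}
\begin{proof}
i) Use $t=E-E_n$ as a local coordinate. We have $(H-E)^{-1}=-Q/t+S+O(t)$, where $Q$ is the projection onto $\ker(H-E_n)$, possibly zero. Write $1_{r\le L}Wa=g_L+tg_L'+O(t^2)$. Then
$$v_L=Qg_L/t+Qg_L'-Sg_L+O(t).$$
As $L\to\infty$, $g_L$ tends in $L^2$ to $Wa=(H-E_n)a$, where $a$ is evaluated at $z=n$. So $Qg_L\to0$ and $Sg_L\to(1-Q)a$. The Laurent coefficients of $v_L$ converge locally to those of $v$, and i) follows.

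ii) By i), $f_b$ is regular at the positive integers. For large $n$ we have $b\in\ker(H_0-E_n)$, hence
$$f_b(n)=\int\big((H-E_n)b\big)(a+v)=0 .$$
By Eq. (\ref{hyp}), the Blaschke product $\Pi(z)=\prod_{\lambda\in\Lambda}\frac{\lambda-z}{\lambda+z}$ converges, and $\Pi f_b$ is holomorphic. For $\tau\ge1$ we have
$$|\Pi(z)|\le\min\{1,\dist(z,\Lambda)\},\qquad d\ge c|z|^{-3}\min\{1,\dist(z,\Lambda\cup\bb Z)\}.$$
The second bound follows from $|E+\frac1{2\lambda^2}|=|z^2-\lambda^2|/(2\lambda^2|z|^2)$ and $|\im E|=\tau|\im z|/|z|^4$. So Eq. (\ref{fbound}) gives $|\Pi f_b|\le C(1+|z|)^Ce^{C\tau}$ outside the discs $|z-n|<\frac14$. By the maximum principle, such a bound also holds inside the discs with $n\ge2$.

Thus $(1+z)^{-C}e^{-Cz}\Pi f_b$ is bounded and holomorphic for $\tau>\frac32$, and it vanishes at all large integers. Since $\sum1/n=\infty$, it vanishes identically.

iii) Let $z\to0$ through positive values. In Eq. (\ref{energy}), take for $\psi$ the truncations of $\kappa x_3-\operatorname{sgn}(x_3)\log(1+|x_3|)$. Then $\kappa^2-|\nabla\psi|^2\ge\kappa/(1+r)$. We also have $\int2|V||u|^2\le\int|\nabla u|^2+C\int|u|^2/(1+r)$, and $|e^{\kappa x_3}a|\le1$. It follows that
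$$\|\la r\ra^{-3/2}e^{\kappa x_3}v\|=O(1/\kappa).$$
By Lemma \ref{kummer} i) and Eq. (\ref{contig}), $e^{\kappa x_3}a\to1$, while $\kappa^{-2j}e^{-\kappa x_3}b_{j,m}$ tends to a nonzero multiple of $(x_1+ix_2)^m(\xi\eta)^j$. The convergence is pointwise and dominated by a polynomial. As $\xi\eta=x_1^2+x_2^2$, part ii) gives
$$\int W(x_1+ix_2)^m(x_1^2+x_2^2)^j\,dx=0 .$$
These identities and their conjugates cover all polynomials in $x_1,x_2$. The coordinates are arbitrary, and the powers of linear forms span all polynomials.
\end{proof}

\section{Transparency}\label{S:trans}

Let $z_0$ be $\frac12$ or $1$. Fix a circle $\Gamma$ about $z_0$, of radius at most $\frac14$, whose closed disc contains no point of $\Lambda$ other than possibly $z_0$.

\begin{Prop}\label{transp}
$e^{\kappa x_3}v=O(r^{-\infty})$, uniformly for $z\in\Gamma$.
\end{Prop}
\begin{proof}
By Lemma \ref{agmon} and local regularity, $e^{\kappa x_3}v$ and the $e^{\kappa x_3}v_L$ are $O(\la r\ra^C)$, uniformly in $L$. Put $g=W(a+v)$. Then $e^{\kappa x_3}g$ is rapidly decreasing, and $\int gb=0$ for all $b\in\ms B$.

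Hostler's formula \cite{Hos} for the kernel of $(H_0-E)^{-1}$ reads
$$G(x,y)=\frac{\Gamma(1-z)}{2\pi|x-y|}\big(\mathcal W(p_+)\mathcal M'(p_-)-\mathcal W'(p_+)\mathcal M(p_-)\big),\quad p_\pm=\kappa(|x|+|y|\pm|x-y|).$$
Here $\mathcal M(t)=te^{-t/2}F(1-z,2,t)$ and $\mathcal W(t)\sim e^{-t/2}t^z(1+c_1/t+\cdots)$ are the Whittaker functions with indices $(z,\frac12)$. By Lemma \ref{kummer}, all derivatives of $e^{-t/2}\mathcal M(t)=tF(1+z,2,-t)$ are polynomially bounded on the ray $\kappa\bb R_+$. In particular, for $|x|\ge1$,
\begin{equation}\label{Gbound}
|G(x,y)|\le C\la x\ra^C\la y\ra^Ce^{-\alpha|x-y|}/|x-y| .
\end{equation}
Passing to the limit in the resolvent identity for $v_L$ gives $v(x)=-\int G(x,y)g(y)\,dy$.

Write $x=r\theta$ with $r$ large. Since $|x-y|\ge x_3-y_3$, the region $|y|>r^{1/10}$ contributes $O(r^{-\infty})$ to $e^{\kappa x_3}v$. Suppose that $|y|\le r^{1/10}$ and $|\theta-\omega|\ge r^{-1/3}$. Then $|x-y|-x_3+y_3\ge\frac12r^{1/3}-2r^{1/10}$, so this contribution is also $O(r^{-\infty})$.

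There remains the case $|y|\le r^{1/10}$, $|\theta-\omega|<r^{-1/3}$. Taylor's formula in $1/r$ and the asymptotic series of $\mathcal W$ give, for every $M$,
$$G(r\theta,y)=e^{-\kappa r}r^{z-1}\Big(\sum_{k<M}r^{-k}G_k(\theta,y)+O\big(r^{-M}\la y\ra^{C_M}e^{\alpha\theta\cdot y}\big)\Big).$$
This expansion may be differentiated in $x$. Since $\mathcal M'+\frac12\mathcal M=e^{-t/2}F(1-z,1,t)$, the leading coefficient $G_0(\theta,\cdot)$ is a constant times the wave $b_{0,0}$ with axis $\theta$. The equation $(H_0-E)_xG=0$ gives
$$2\kappa(k+1)G_{k+1}=-\big(\Delta_\theta+(z-k)(z-k-1)\big)G_k .$$
Changing the axis amounts to rotating $y$. So all $\theta$-derivatives of $G_k(\theta,\cdot)$ at $\theta=\omega$ lie in the span of $\ms B$.

Now expand $G_k$ about $\theta=\omega$ to order $3M$. The remainder is $O(r^{-M}\la y\ra^{C_M}e^{\alpha y_3})$, because $|\theta-\omega||y|\le1$. Each Taylor coefficient integrates to zero against $g$ over $\bb R^3$, so its integral over $|y|\le r^{1/10}$ is $O(r^{-\infty})$. As $|e^{\kappa x_3-\kappa r}|\le1$, we conclude that $e^{\kappa x_3}v=O(r^{\tau-1-M})$.
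\end{proof}

\section{A Linear Relation between Coulomb Waves}\label{S:rel}

This section does not involve $W$. Put
$$A=\frac{F(z,1,-\kappa\xi)}{1-z},\qquad B_m=\sum_{j=0}^m\binom mj(-1)^jL_j(\kappa\xi)F(z-j,1,-\kappa\eta).$$
Thus $e^{-\kappa x_3}A=a/(1-z)$, and $e^{\kappa x_3}B_m$ is a combination of the $b_{j,0}$. Let $\rho_m(z)$ be the mean of $AB_m$ over all axes $\omega$. It is a function of $r$.

\begin{Lem}\label{relation}
For $m\ge1$, $\rho_m(z)$ is regular at $z=1$. For each $N\ge1$ there is a polynomial $P_N$ such that
\begin{equation}\label{rel}
\fbox{$\displaystyle N\rho_N(1)+\sum_{m=0}^{N-1}\frac{3(N-m)+1}{2\binom{2m}m}\,\rho_m(\tfrac12)=P_N(r^2)+O\big(Ne^{-r}/r\big)$,}
\end{equation}
with an absolute implied constant.
\end{Lem}
\begin{proof}
Put $\sigma=2r=\xi+\eta$. As $\omega$ varies, $\xi$ is uniformly distributed on $[0,\sigma]$. So $\sigma$ times the mean of a product $f_1(\xi)f_2(\eta)$ is the convolution $(f_1*f_2)(\sigma)$. We take Laplace transforms in $\sigma$.

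Let $\gamma=s^{z-1}(s+\kappa)^{-z}$, the transform of $F(z,1,-\kappa t)$. The generating function
$$\sum_j(-1)^jL_j(\kappa t)w^j=(1+w)^{-1}e^{\kappa tw/(1+w)}$$
shows that the transform of $(-1)^jL_j(\kappa t)F(z,1,-\kappa t)$ is the coefficient of $w^j$ in
$$\gamma\,\Big(1+w\,\frac{s-\kappa}s\Big)^{z-1}\Big(1+w\,\frac s{s+\kappa}\Big)^{-z}.$$
The transform of $F(z-j,1,-\kappa t)$ is $\gamma\,((s+\kappa)/s)^j$. The product $T_j$ of these two transforms therefore has the generating function
$$T(w)=\gamma^2(1+w-w\kappa^2/s^2)^{z-1}(1+w)^{-z}.$$
The sums $\sum_j\binom mjT_j$ have the generating function
$$\frac1{1-w}\,T\Big(\frac w{1-w}\Big)=\gamma^2(1-w\kappa^2/s^2)^{z-1}.$$
Hence the transform of $\sigma\rho_m(z)$ is
$$\frac{(1-z)_m}{(1-z)\,m!}\,\kappa^{2m}s^{2z-2-2m}(s+\kappa)^{-2z}.$$
For $m\ge1$ this is regular at $z=1$, with value $m^{-1}s^{-2m}(s+1)^{-2}$. At $z=\frac12$ it equals $2\binom{2m}ms^{-2m-1}(s+2)^{-1}$.

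It follows that $\sigma$ times the left hand side of Eq. (\ref{rel}) has the transform
$$\frac{s^{-2N}}{(s+1)^2}+\sum_{m<N}\big(3(N-m)+1\big)\frac{s^{-2m-1}}{s+2}.$$
The odd part of this rational function is
$$\frac{2s^{1-2N}}{4-s^2}\Big(\sum_{k<N}(3k+4)s^{2k}-\frac{4-s^2}{(1-s^2)^2}\Big).$$
It is regular at $s=0$, because $(4-t)/(1-t)^2=\sum_k(3k+4)t^k$. So the pole at $s=0$ contributes an odd polynomial in $\sigma$. The poles at $-1$ and $-2$ contribute $(\sigma+2N)e^{-\sigma}+O(N)e^{-2\sigma}$. Dividing by $\sigma$ gives Eq. (\ref{rel}).
\end{proof}

\section{Positivity and Exponential Decay}\label{S:pos}

We measure the size of $W$ in a weak norm. Let $D_y$ be the unit ball about $y$, and put
$$\varepsilon(y)=\sup\Big\{\Big|\int W\zeta\Big|:\ \zeta\text{ Lipschitz},\ \operatorname{supp}\zeta\subset D_y,\ |\zeta|\le1,\ |\nabla\zeta|\le1\Big\}.$$
This function is bounded and rapidly decreasing.

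\begin{Prop}\label{decay}
$\int\varepsilon(y)e^{c|y|}\,dy<\infty$ for some $c>0$.
\end{Prop}
\begin{proof}
Let $N$ be a large integer, and put
$$w(t)=(1+t/N)^N,\qquad X^2=\int\varepsilon(y)^2w(|y|)^2\la y\ra^{-2}\,dy<\infty .$$
We shall prove that $X\le C^N$. Throughout, $C$ is independent of $N$, of $\omega$, and of the index $m\le N$. Gradient bounds are asserted only outside a fixed ball containing the singularities of $V$.

We have $t^k/k!\le e^Nw(t)$ for $k\le N$, and $w(t)e^{-ct}\le c^{-N}$ for $0<c\le1$. By Eq. (\ref{contig}) and Lemma \ref{kummer} i), $|B_m|\le C^Nw(\xi)w(\eta)$ on and inside $\Gamma$. By Cauchy's formula and interior estimates, the same bound holds at $z_0$ for $\partial_zB_m$, $\nabla B_m$ and $\nabla\partial_zB_m$.

In steps one to three we fix $z_0\in\{\frac12,1\}$ and the axis.

\step{one} {\it Laurent coefficients.} Put $U=e^{\kappa x_3}v/(1-z)$. It satisfies
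$$\ms A_zU=-WA,\qquad \ms A_z=-\tfrac12\Delta+\kappa\partial_3+V .$$
By Proposition \ref{vanish} i), $U$ has at most a simple pole at $z_0$. Let $U_{-1}$ and $U_0$ be its residue and its constant term there, and let $A_0$ be the constant term of $A$. From now on $\kappa$, $B_m$ and $\ms A=\ms A_{z_0}$ are evaluated at $z_0$, so $\kappa$ is $1$ or $2$. We have
\begin{equation}\label{U0}
\ms AU_0=-WA_0+\kappa^2\partial_3U_{-1}.
\end{equation}

By Proposition \ref{transp} and interior estimates, $U_0$, $U_{-1}$ and their gradients are $O(r^{-\infty})$. So are their $W^{2,q}$ norms on unit balls, for $q<\infty$. The function $e^{-\kappa x_3}U_{-1}$ is an eigenfunction of $H$, plus $e^{-r}$ if $z_0=1$. By Lemma \ref{agmon} ii), $U_{-1}$ and its gradient are therefore $O(\la r\ra^Ce^{-\kappa\xi})$. Taking the geometric mean of the two bounds, we get
\begin{equation}\label{U-1}
|U_{-1}|+|\nabla U_{-1}|=O(e^{-\kappa\xi/2}r^{-\infty}).
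\end{equation}

Proposition \ref{vanish} ii) says that $\int WB_m(A+U)=0$ for all $z$. Its constant term at $z_0$ is
\begin{equation}\label{const}
\int W\,(AB_m)_0=-\int W\big(B_mU_0+(\partial_zB_m)U_{-1}\big),
\end{equation}
where $(AB_m)_0$ is the constant term of $AB_m$.

\step{two} {\it A Dirichlet problem outside the wake.} Let $\Omega=\{\xi>48N\}$. Every term of $B_m$ is positive on $\Omega$. For large $N$ we also have $r|W|\le\frac12$ there. Put
$$Y=A_0=2F(\tfrac12,1,-2\xi)\quad\text{if }z_0=\tfrac12,\qquad Y=e^{-\xi}\int_1^\xi\frac{e^t}t\,dt\quad\text{if }z_0=1.$$
For $z_0=1$, the power series of $F$ gives $A_0=e^{-\xi}\big(\int_0^\xi(e^t-1)\frac{dt}t-\xi\big)$. In both cases, on $\Omega$,
$$(\ms A-W)Y=0,\qquad \frac1{C\xi}\le Y\le C,\qquad|\nabla\log Y|\le C,\qquad A_0-Y=O(\xi e^{-\kappa\xi}).$$
The first identity follows from Eq. (\ref{parab}), according to which
$$r\ms A=-\xi\partial_\xi^2-(1+\kappa\xi)\partial_\xi-\eta\partial_\eta^2-(1-\kappa\eta)\partial_\eta+rV$$
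on functions of $\xi$ and $\eta$.

The same formula supplies barriers. Let $\Psi_M=e^{-\kappa\xi/4}(\eta+M+1)^{-M}$ with $0\le M\le3N$. On $\Omega$,
\begin{equation}\label{barrier}
\frac{r\ms A\Psi_M}{\Psi_M}\ge\frac{3\kappa^2\xi}{16}-\frac M4-\kappa M-\frac32\ge1,\qquad
\frac{r\ms A\,\xi^{-3}}{\xi^{-3}}\ge3\kappa-\frac9\xi-\frac32\ge1 .
\end{equation}

By Eqs. (\ref{U0}) and (\ref{U-1}), $\ms AU_0+WY=O(e^{-\kappa\xi/2}r^{-\infty})$ on $\Omega$. We solve the problem
$$\ms Ah=\ms AU_0+WY\ \text{ in }\Omega,\qquad h=U_0\ \text{ on }\partial\Omega,$$
by exhausting $\Omega$ with bounded domains and comparing with the barriers $\Psi_M$. The paraboloids $\partial\Omega$ have uniformly bounded curvature, so the gradient estimates up to the boundary are uniform in $N$. The choices $M=4$ and $M=3N$ give
\begin{equation}\label{hbound}
|h|+|\nabla h|\le C^N\Psi_4,\qquad |h|+|\nabla h|=O(r^{-3N})\ \text{ for each fixed }N.
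\end{equation}

Let $Z=U_0-h$. Then $\ms AZ=-WY$ in $\Omega$ and $Z=0$ on $\partial\Omega$. Moreover $Z=o(\xi^{-3})$ as $r\to\infty$. Comparison with the second barrier in Eq. (\ref{barrier}) gives $|Z|\le C\xi^{-3}$. Hence $\mu=Z/Y$ satisfies $|\mu|\le\frac12$ when $N$ is large.

Extend $Z$ by zero outside $\Omega$, and put
$$\zeta_m=B_m(U_0-Z)+(\partial_zB_m)U_{-1}.$$
This function is continuous across $\partial\Omega$. Outside $\Omega$ we have $w(\xi)\le C^N$. Inside $\Omega$ we have $U_0-Z=h$, and the factor $e^{-\kappa\xi/4}$ in $\Psi_4$ absorbs $w(\xi)$. Together with Eq. (\ref{U-1}), this gives
$$|\zeta_m|+|\nabla\zeta_m|\le C^Nw(r)\la r\ra^{-4}.$$
A partition of unity and the Cauchy--Schwarz inequality now yield
\begin{equation}\label{err}
\Big|\int W\zeta_m\Big|\le C^N\Big(1+\int\varepsilon(y)\,w(|y|)\la y\ra^{-4}dy\Big)\le C^N(1+X).
\end{equation}

\step{three} {\it The positive term.} Put $\ms L=\frac12\Delta+(\nabla\log Y-\kappa\omega)\cdot\nabla$ and $\chi=\log(1+\mu)$. The equation for $Z$ becomes $\ms L\mu=W(1+\mu)$. Hence
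\begin{equation}\label{riccati}
W=\ms L\chi+\tfrac12|\nabla\chi|^2,\qquad \ms L(\mu-\chi)=W\mu+\tfrac12|\nabla\chi|^2 .
\end{equation}
Both $e^{-\kappa x_3}Y$ and $e^{\kappa x_3}B_m$ solve $(H_0-E)u=0$ on $\Omega$. So the field $J=B_m\nabla Y-Y\nabla B_m-2\kappa YB_m\omega$ is divergence free, and for every function $\Phi$,
$$YB_m\,\ms L\Phi=\tfrac12\operatorname{div}(YB_m\nabla\Phi+J\Phi).$$
Take $\Phi=\mu-\chi$. It vanishes on $\partial\Omega$ together with its gradient. At infinity, $\Phi$ and $\nabla\Phi$ are $O(r^{2-6N})$, while $YB_m$ and $J$ are $O(r^{2N})$. So the integral of the divergence is zero, and Eq. (\ref{riccati}) gives
$$-\int_\Omega WB_mZ=\frac12\int_\Omega YB_m|\nabla\chi|^2 .$$
Combining this with Eqs. (\ref{const}) and (\ref{err}), we arrive at
\begin{equation}\label{key}
\fbox{$\displaystyle\int W\,(AB_m)_0\ \ge\ \frac12\int_\Omega YB_m|\nabla\chi|^2-C^N(1+X)$.}
\end{equation}
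The integral on the right is nonnegative.

\step{four} {\it A lower bound for $z_0=1$ and $m=N$.} Let $|y|\ge400N$ and $|\omega\cdot y|\le|y|/2$. On $D_y$ we have $\xi,\eta\ge|y|/3$, so $D_y\subset\Omega$. Keeping only the last term of $B_N$, we find on $D_y$ that
$$YB_N\ge\frac1{C\xi}\cdot\frac{(\xi/2)^N}{N!}\cdot\frac{\eta^{N-1}}{(N-1)!}\ge C^{-N}w(|y|)^2\la y\ra^{-2}.$$
Test the first equation in (\ref{riccati}) against the functions in the definition of $\varepsilon(y)$. This gives $\varepsilon(y)\le C(I^{1/2}+I)$, where $I=\int_{D_y}|\nabla\chi|^2$. As $\varepsilon$ is bounded, it follows that $\varepsilon(y)^2\le CI$.

We integrate this over $y$ and average over $\omega$. For a given $y$, the condition $|\omega\cdot y|\le|y|/2$ holds for half of all axes. The region $|y|\le400N$ contributes at most $C^N$ to $X^2$. The mean of $(AB_N)_0$ is $\rho_N(1)$. So Eq. (\ref{key}) gives
$$\int W\rho_N(1)\ge C^{-N}X^2-C^N(1+X).$$
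For $z_0=\frac12$ we simply drop the positive term in Eq. (\ref{key}), and get
$$\int W\rho_m(\tfrac12)\ge-C^N(1+X)\qquad(0\le m<N).$$

\step{five} Multiply Eq. (\ref{rel}) by $W$ and integrate. By Proposition \ref{vanish} iii), the right hand side gives $O(N)$. The coefficients on the left are positive and at most $3N+1$. The inequalities of step four therefore give $X^2\le C^N(1+X)$, and so $X\le C^N$.

Since $w(t)\ge(t/N)^N$ and $(2N)!\ge(2N/e)^{2N}$, we obtain
$$\int\varepsilon(y)^2\la y\ra^{-2}\frac{|y|^{2N}}{(2N)!}\,dy\le C^{N}$$
for all large $N$. Summing over $N$ shows that $\int\varepsilon^2\la y\ra^{-2}\cosh(c|y|)\,dy<\infty$ for small $c>0$. The Cauchy--Schwarz inequality finishes the proof, with a smaller $c$.
\end{proof}

\section{Solution of the Inverse Problem}\label{S:main}

\begin{Thm}\label{main}
Let $W$ be admissible, and let $H=-\frac12\Delta-\frac1r+W$ on $L^2(\bb R^3)$.

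1) Suppose that, for some $\epsilon>0$, every eigenvalue of $H$ in $(-\epsilon,0)$ has the form $-1/(2n^2)$ with $n$ an integer. Then $W=0$.

2) If $W$ is rapidly decreasing and not zero, then
$$\sum|E|^{1/2}=\infty,$$
where the sum runs over the distinct negative eigenvalues of $H$ that are not of this form.
\end{Thm}
\begin{proof}
2) If the sum is finite, then Eq. (\ref{hyp}) holds. Choose $\vartheta\in C_c^\infty(D_0)$ with integral one, and write the Fourier transform of $W$ as
$$\widehat W(k)=\int\Big(\int W(x)\vartheta(x-y)e^{-ik\cdot x}\,dx\Big)dy .$$
For complex $k$, the inner integral is at most $C(1+|k|)e^{|\im k|(|y|+1)}\varepsilon(y)$. By Proposition \ref{decay}, $\widehat W$ extends holomorphically to the tube $|\im k|<c$. By Proposition \ref{vanish} iii), its Taylor series at the origin is zero. Hence $W=0$.

1) By Proposition \ref{tails}, $W$ is rapidly decreasing. The sum in 2) has only finitely many terms, so $W=0$.
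\end{proof}

\begin{cor}
Let $\nu$ be a finite signed measure on $\bb R^3$ with compact support and total mass one. Suppose that all negative eigenvalues of
$$-\frac12\Delta-\int\frac{d\nu(y)}{|x-y|}$$
close to zero belong to the Balmer series. Then $\nu$ is a point charge.
\end{cor}
\begin{proof}
After a translation we may assume that $\int y\,d\nu(y)=0$. The function $W=1/r-\int|x-y|^{-1}d\nu(y)$ is locally square integrable. By the multipole expansion, it agrees near infinity with a symbol of order $-3$. So $W=0$ by Theorem \ref{main}, and applying $\Delta$ gives $\nu=\delta_0$.
\end{proof}

\begin{rmk}
For $c\ne0$, the perturbation $W=1/|x|-1/|x-c|$ preserves the spectrum, and near infinity it is a symbol of order $-2$. So the condition $k>2$ in Definition \ref{adm} is sharp for the conclusion $W=0$. A dipole tail can nevertheless be added to an admissible $W$, because a translation removes it. The conclusion is then that the potential is $-1/|x-c|$ for some $c$.
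\end{rmk}

\appendix
\section{Proof of Lemma \ref{kummer}}

The function $G(t)=F(z-j,m+1,-\kappa t)$ satisfies $G(0)=1$ and
$$tG''+(m+1+\kappa t)G'+(1-j\kappa)G=0 .$$
For $\mathcal E=t|G'|^2+|G|^2$ we find
$$\mathcal E'=-(2m+1+2\alpha t)|G'|^2+2\re(j\kappa G\bar G')\le|j\kappa|^2\mathcal E .$$
Hence $\mathcal E(t)\le e^{j^2t/|z|^2}$. For $j=0$ this is the bound in i).

For real $z<1$ and $j=0$, $G(t)$ is the mean of $e^{-t\beta/z}$, where $\beta$ has the beta distribution with parameters $(z,m+1-z)$. The probability that $\beta\le z^2$ is asymptotic to $z^{2z}$, which tends to $1$ as $z\to0$. This gives the limit in i).

Put $t_0=8|z|^2$. The bound on $\mathcal E$ proves ii) for $t\le t_0$. It also shows that the vector $y=(G,zG')$ is bounded at $t_0$, uniformly in $z$. For $t\ge t_0$,
$$y'=\kappa\begin{pmatrix}0&1\\-z^2/t&-1\end{pmatrix}y+O(1/t)\,y,$$
with a constant depending only on $j$ and $m$. The displayed matrix has the eigenvalues
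$$\lambda_+=-\sum_{k\ge0}c_k(z^2/t)^{k+1},\qquad \lambda_-=-1-\lambda_+,$$
where the $c_k\le4^k$ are the Catalan numbers. It is diagonalized by a matrix that depends holomorphically on $z^2/t$ in the disc $|z^2/t|\le\frac18$. Changing to this basis only adds to the term $O(1/t)$.

Since $|\re z^{2k+1}|\le(2k+1)\tau|z|^{2k}$, we have $\re(\kappa\lambda_+)=-\tau/t+O(\tau|z|^2/t^2)$. Since $\alpha\ge2\tau/t$, we also have $\re(\kappa\lambda_-)\le-\tau/t+O(\tau|z|^2/t^2)$. Gronwall's inequality now gives
$$|y(t)|\le Ce^{C\tau}(t/t_0)^{C-\tau}\qquad(t\ge t_0).$$
As $t_0\ge8\delta^2$, this proves ii). \qed

\end{document}
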